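\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Sub}{{\rm Sub}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\V}{{\mathcal V}}
\let\eps=\varepsilon
\let\Lam=\Lambda
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Expansive Actions of Automorphisms of Discrete Groups $G$ on Sub$_G$ and Groups Covered by Products of Abelian Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
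We study when an automorphism of a discrete group $G$ can act expansively on the space $\Sub_G$ of subgroups of $G$, or on the subspace $\Sub^c_G$ of cyclic subgroups. This leads to a question about coverings of groups, which we answer for all groups. We prove that a group covered by $k$ sets $g_iA_iB_i$, where the $A_i$ and $B_i$ are abelian subgroups, has a solvable normal subgroup whose index and derived length are bounded in terms of $k$. The main step is to show that such a group is amenable. Consequently, a group with finitely many double cosets of two virtually abelian subgroups is virtually solvable, a finitely generated abelian subgroup with finitely many double cosets has finite index, and every automorphism of an infinite group has infinitely many orbits. We then show that no automorphism of an infinite group $G$ acts expansively on $\Sub^c_G$ if $G$ has infinite exponent, an infinite abelian subgroup, an infinite $p$-subgroup, or an element of prime power order with finite centraliser. The case of groups with none of these properties is left open.
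\end{abstract}

\section{Introduction}

A homeomorphism $T$ of a compact metric space $(X,d)$ is called {\it expansive} if there is $\delta>0$ such that $\sup_{n\in\Z}d(T^n(x),T^n(y))>\delta$ whenever $x\ne y$. The definition depends only on the uniform structure of $X$, so it makes sense on every compact Hausdorff space and on its invariant subsets.

The closed subgroups of a locally compact group $G$ form a compact space $\Sub_G$ under the Chabauty topology, and $\Aut(G)$ acts on it by homeomorphisms. Shah and Yadav \cite{SY} began the study of distality for this action, and Prajapati and Shah \cite{PrS} that of expansivity. It is shown in \cite{PrS} that infinite compact groups and nontrivial connected groups have no automorphism acting expansively on $\Sub_G$, whereas $\Q_p$ has one. For recent work on connected Lie groups, see \cite{LS}.

Discrete groups were taken up by Palit, Prajapati and Shah \cite{PPS}. They proved that no automorphism acts expansively even on the space $\Sub^c_G$ of cyclic subgroups, if $G$ is infinite and is polycyclic, or a lattice in a connected Lie group, or such that every element has finitely many roots. The question behind these results is whether any infinite discrete group has such an automorphism.

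An elementary argument shows that $T$ acts expansively on $\Sub^c_G$ exactly when $G$ has finite exponent and $T$ has finitely many orbits on the elements of prime power order (see Lemma~\ref{criterion}). The difficulty therefore lies with groups of Burnside type, to which the structure theory of Lie groups and solvable groups does not apply. We show that an infinite group has no such automorphism if it has an infinite abelian subgroup, an infinite $p$-subgroup, or an element of prime power order with finite centraliser (more generally, see Theorem~\ref{main-expa}). This contains the results of \cite{PPS} quoted above, and it covers all infinite linear groups, locally finite groups, $p$-groups, Tarski monsters and free Burnside groups of large odd exponent. It falls short of a complete answer, and the remaining case is described in Remark~\ref{open}.

Finiteness of the number of $T$-orbits on a conjugacy class is a statement about double cosets in $G\rtimes\Z$. Our main theorem deals with a much more general situation. We say that a group $G$ is {\it $k$-covered} if
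\begin{equation}\label{cover}
G=g_1A_1B_1\cup\dots\cup g_kA_kB_k
\end{equation}
for some $g_i\in G$ and abelian subgroups $A_i,B_i$ of $G$. We prove that {\it every $k$-covered group has a solvable normal subgroup whose index and derived length are bounded in terms of $k$} (see Theorem~\ref{main}). The subgroups occurring in different terms of (\ref{cover}) need not be related in any way.

Two special cases are classical. If the $B_i$ are trivial, then $G$ is virtually abelian by the covering lemma of B.~H.~Neumann \cite{Ne54}. If $k=1$, then $G$ is metabelian by It\^o's theorem \cite{It}. Products of two virtually abelian subgroups are another special case. Their virtual solvability was proved by Chernikov for central-by-finite factors, by Sysak for linear groups and by Wilson for residually finite groups; see \cite{AFG} and the account in \cite{AS}. For double cosets, Howie \cite{Ho}proved that a {\it virtually solvable} group with finitely many double cosets of two finitely generated virtually abelian subgroups is virtually polycyclic. Theorem~\ref{main} removes the solvability hypothesis from his result. It follows that a finitely generated abelian subgroup with finitely many double cosets has finite index, and that a finitely generated abelian group of automorphisms of an infinite group has infinitely many orbits (see Corollary~\ref{double}).

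The proof starts from It\^o's computation, which produces many commuting commutators. Using them, we show that a $k$-covered group has no nontrivial boundary in the sense of Furstenberg, and hence is amenable (see Proposition~\ref{amenable}). The idea of contracting measures fixed by amenable subgroups is familiar from work on $C^*$-simplicity \cite{BKKO,Ke}; here two successive contractions are needed. Once an invariant mean is available, we argue in the spirit of P.~M.~Neumann's theorem on commuting probability \cite{Ne89}, using a theorem of Schlichting \cite{Sc} and Bergman and Lenstra \cite{BL}. For expansivity we also use the interchange argument of Eckmann and Hilton \cite{EH} and the idea of Bergelson's density version of Schur's theorem \cite{Be}.

Section 2 collects the background. We prove amenability in section 3 and virtual solvability in section 4. Section 5 treats expansive actions.

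All groups are discrete from now on, and $e$ denotes the identity. We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$, and $Z_G(x)$ for the centraliser of $x$ in $G$. A group has a property {\it virtually} if some subgroup of finite index has it. The identity counts as an element of prime power order. For a compact Hausdorff space $X$, $\M(X)$ is the space of regular probability measures on $X$ with the weak$^*$ topology, and $\delta_x$ is the point mass at $x$.

\section{Preliminaries}

For a discrete group $G$, the space $\Sub_G$ is a closed subset of $\{0,1\}^G$. The sets $\{(H,K)\mid H\cap E=K\cap E\}$, for finite $E\subset G$, form a base of its uniformity. Hence $T\in\Aut(G)$ acts expansively on an invariant subset $\mathcal S$ of $\Sub_G$ if and only if there is a finite set $E\subset G$ such that distinct members of $\mathcal S$ have distinct intersections with $\bigcup_{n\in\Z}T^n(E)$. We do not need $\mathcal S$ to be closed.

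A compact Hausdorff $G$-space $X$ is a {\it boundary} if $\delta_x\in\overline{G\nu}$ for all $x\in X$ and $\nu\in\M(X)$. Every non-amenable group has a boundary with more than one point (cf.\ \cite{Gl}, Ch.\ III, Theorem 3.1). Such a boundary has no isolated point, since otherwise it would be finite by minimality and would carry an invariant measure. Applying the definition to averages of finitely many measures, we get for each $x\in X$ an ultrafilter $\U$ on $G$ such that
\begin{equation}\label{contract}
\lim_{t\to\U}t\nu=\delta_x\quad\mbox{for every }\nu\in\M(X).
\end{equation}

A {\it mean} on $G$ is a finitely additive probability measure defined on all subsets of $G$. An amenable group has a mean which is invariant under left and right translations and under inversion. Let $m$ be a left invariant mean. A subgroup $H$ with $m(H)>0$ has index $1/m(H)$. Moreover, if $R\subset G$ is finite and $Y\subset G$, then averaging over $g$ shows that
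\begin{equation}\label{average}
|\{r\in R\mid rg\in Y\}|\geq m(Y)|R|\quad\mbox{for some }g\in G.
\end{equation}

We will use the following result.

\begin{theorem}[Bergman and Lenstra \cite{BL}]\label{BL}
Let $C$ be a subgroup of a group $L$ such that $[C:C\cap gCg^{-1}]\leq n$ for all $g\in L$. Then $L$ has a normal subgroup $N$ such that $[C:C\cap N]$ and $[N:C\cap N]$ are bounded in terms of $n$.
\end{theorem}

The next lemma is It\^o's computation \cite{It}, stated with only the hypotheses that it uses.

\begin{lemma}\label{ito}
Let $A$ and $B$ be abelian subgroups of a group $G$. Let $a,u\in A$ and $g,h\in G$ be such that $g$, $h$, $gu^{-1}$ and $ha^{-1}$ lie in $AB$. Then $[a,g]$ commutes with $[u,h]$.
\end{lemma}

\begin{proof}
For $a\in A$ and $b\in B$, the commutator $[a,y]$ depends only on $Ay$, and $[y,b]$ depends only on $By$. Also
$$[a,y]^{a_1}=[a,ya_1]\quad(a_1\in A),\qquad [y,b]^{b_1}=[yb_1,b]\quad(b_1\in B).$$
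So we may assume that $g=b\in B$ and $h\in B$. Put $a_1=u^{-1}$ and $b_1=h^{-1}$. By hypothesis, $ba_1=a_2b_2$ and $ab_1=b_3a_3$ for some $a_2,a_3\in A$ and $b_2,b_3\in B$. Then
$$[a,b]^{a_1b_1}=[a,b_2]^{b_1}=[a_3,b_2]=[a_3,b]^{a_1}=[a,b]^{b_1a_1}.$$
Hence $[a,b]$ commutes with $a_1b_1a_1^{-1}b_1^{-1}=[u,h]$.
\end{proof}

\section{Amenability of groups covered by products of abelian subgroups}

In this section we show that $k$-covered groups are amenable. We first replace the covering by a single large set.

\begin{lemma}\label{syndetic}
Let $G$ be $k$-covered. Then there are an abelian subgroup $A$, a subset $\Omega$ and a finite subset $F$ of $G$ such that the following hold:
\begin{enumerate}
\item[$(a)$] $G=F\Omega$.
\item[$(b)$] Every finite set $E\subset\Omega$ is contained in $AB_E$ for some abelian subgroup $B_E$ of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\chi_0:G\to\{1,\dots,k\}$ such that $\chi_0(g)=i$ implies $g\in g_iA_iB_i$. Let $G$ act on $\{1,\dots,k\}^G$ by $(t\psi)(g)=\psi(gt)$. Let $M$ be a minimal nonempty closed invariant subset of $\overline{G\chi_0}$ and let $\chi\in M$. Put $i=\chi(e)$, $\Omega=\chi^{-1}(i)$ and $A=g_iA_ig_i^{-1}$.

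The set $M_0=\{\psi\in M\mid\psi(e)=i\}$ is nonempty and open in $M$. Hence $M=FM_0$ for some finite $F$. If $g\chi\in fM_0$, then $\chi(f^{-1}g)=i$. This proves $(a)$.

Let $E\subset\Omega$ be finite. We may assume that $e\in E$. Since $\chi\in\overline{G\chi_0}$, there is $t\in G$ with $Et\subset g_iA_iB_i$. In particular, $t=g_iab$ with $a\in A_i$ and $b\in B_i$. Then
$$E\subset g_iA_iB_ia^{-1}g_i^{-1}=A\,(g_ia)B_i(g_ia)^{-1},$$
which proves $(b)$.
\end{proof}

\begin{proposition}\label{amenable}
Every $k$-covered group is amenable.
\end{proposition}

\begin{proof}
Let $A$, $\Omega$, $F$ and $B_E$ be as in Lemma~\ref{syndetic}, and let $n=|F|$. Suppose that $G$ has a boundary $X$ with more than one point. We will find a closed set on which $A$ is topologically transitive in a suitable sense, and then an open subset of it on which the $A$-orbits are bounded. These two properties will be incompatible. \\

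\noindent{\bf Step 1:} For each finite $E\subset\Omega$, choose a $B_E$-invariant measure $\nu_E\in\M(X)$. Let $\V$ be an ultrafilter on the set of finite subsets of $\Omega$ which contains $\{E\mid g\in E\}$ for each $g\in\Omega$. Put $\nu=\lim_{\V}\nu_E$ and
$$Y=\{y\in X\mid\delta_y\in\overline{\Omega\nu}\}.$$
The set $Y$ is closed. We claim that {\it two disjoint $A$-invariant open sets cannot both meet $Y$}.

Let $O$ be an $A$-invariant open set meeting $Y$. Then $g\nu(O)>1/2$ for some $g\in\Omega$, and hence $g\nu_E(O)>1/2$ for $\V$-almost all $E$. If $g\in E$, then $g\in AB_E$, and so $g\nu_E(O)=\nu_E(O)$. Thus $\nu_E(O)>1/2$ for $\V$-almost all $E$. This cannot hold for two disjoint sets. \\

\noindent{\bf Step 2:} Fix $x\in X$ and an ultrafilter $\U$ as in (\ref{contract}). For $g\in G$, let
$$D(g)=\{a\in A\mid gta^{-1}\in\Omega\mbox{ for $\U$-almost all }t\}.$$
Since $G=F\Omega$, we have
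\begin{equation}\label{Dcover}
A=\bigcup_{f\in F}D(f^{-1}g)\quad\mbox{for every }g\in G.
\end{equation}
If $a\in D(g)$, then $gta^{-1}\nu\to\delta_{gx}$ along $\U$. Hence
\begin{equation}\label{inY}
D(g)\neq\emptyset\implies gx\in Y.
\end{equation}
We now show that
\begin{equation}\label{agree}
a_0,a_1\in D(g)\cap D(h),\ \ a=a_1a_0^{-1}\implies a^gx=a^hx.
\end{equation}
By Lemma~\ref{syndetic}\,$(b)$ and Lemma~\ref{ito}, the elements $[a,s]$ with $s\in\Omega\cap\Omega a$ commute with each other. So they fix a common measure $\mu_a\in\M(X)$, and $a^s\mu_a=a\mu_a$ for all $s\in\Omega\cap\Omega a$. For $\U$-almost all $t$, both $gta_0^{-1}$ and $hta_0^{-1}$ lie in $\Omega\cap\Omega a$. Taking these two elements for $s$, we get
$$a^g\,t(a_0^{-1}\mu_a)=a^h\,t(a_0^{-1}\mu_a).$$
Passing to the limit along $\U$ gives (\ref{agree}). \\

\noindent{\bf Step 3:} Let $m$ be an invariant mean on the abelian group $A$. For $g\in G$, define $\lambda_g\in\M(X)$ by
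$$\lambda_g(\phi)=\int_A\phi(a^gx)\,dm(a),\qquad\phi\in C(X).$$
The measure $\lambda_g$ is invariant under $g^{-1}Ag$. Put $\lambda=\frac1n\sum_{f\in F}\lambda_{f^{-1}}$.

Let $g\in G$. By (\ref{Dcover}), applied to $g$ and to $e$, there are $f_g,f'\in F$ such that $D=D(f_g^{-1}g)\cap D(f'^{-1})$ satisfies $m(D)\geq n^{-2}$. Choose $a_0\in D$ and define a positive measure $\rho_g$ on $X$ by
$$\rho_g(\phi)=\int_{Da_0^{-1}}\phi\bigl(a^{f_g^{-1}g}x\bigr)\,dm(a).$$
By (\ref{agree}), the integrand equals $\phi(a^{f'^{-1}}x)$ on $Da_0^{-1}$. Therefore
\begin{equation}\label{rho}
\rho_g(X)\geq n^{-2},\qquad\rho_g\leq\lambda_{f_g^{-1}g},\qquad\rho_g\leq n\lambda.
\end{equation}

Now let $y\in X$ be arbitrary. As $X$ is a boundary, there is a net of elements $g$ along which $g\lambda\to\delta_y$ and $gx\to y$. Passing to a subnet, we may assume that $f_g=f$ is constant, that $g\rho_g\to\rho$ and that $g\lambda_{f^{-1}g}\to\mu$. Each measure $g\lambda_{f^{-1}g}$ is invariant under $fAf^{-1}$, and hence so is $\mu$. By (\ref{rho}), we have $\rho(X)\geq n^{-2}$, $\rho\leq n\delta_y$ and $\rho\leq\mu$. Thus $\mu(\{y\})\geq n^{-2}$, and the $A$-orbit of $f^{-1}y$ has at most $n^2$ points. Moreover, $f^{-1}gx\in Y$ by (\ref{inY}), and so $f^{-1}y\in Y$. We have shown that $X=FY_1$, where
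$$Y_1=\{y\in Y\mid |Ay|\leq n^2\}.$$

\noindent{\bf Step 4:} The set $Y_1$ is closed and finitely many translates of it cover $X$. So it has nonempty interior $O$. Choose $y\in O$ such that $r=|Ay|$ is maximal, and write $Ay=\{a_1y,\dots,a_ry\}$. There is an open neighbourhood $O'\subset O$ of $y$ on which $a_1y',\dots,a_ry'$ remain distinct. By maximality, $Ay'=\{a_1y',\dots,a_ry'\}$ for all $y'\in O'$.

As $X$ has no isolated point, $O'$ is infinite, and it contains points $y_1,y_2$ in different $A$-orbits. For sufficiently small open neighbourhoods $O_j\subset O'$ of $y_j$, the sets $AO_j=a_1O_j\cup\dots\cup a_rO_j$, $j=1,2$, are disjoint. They are open and $A$-invariant, and both meet $Y$. This contradicts Step 1.
\end{proof}

\section{Solvable subgroups of finite index}

In this section we prove the main theorem. Let $G$ be $k$-covered. By Proposition~\ref{amenable}, $G$ has a mean $m$ which is invariant under translations on both sides and under inversion. By (\ref{cover}), there are abelian subgroups $A$ and $B$ with $m(AB)\geq1/k$. Until the end of the proof of Theorem~\ref{main}, we put $\Omega=AB$, $\eps=1/(2k^2)$ and
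$$A^\sharp=\{a\in A\mid m(\Omega\cap\Omega a)\geq\eps\},\qquad
B^\sharp=\{b\in B\mid m(\Omega\cap b^{-1}\Omega)\geq\eps\}.$$
Both sets are symmetric and contain $e$.

For $a_1,\dots,a_{2k}\in A$, inclusion--exclusion gives $\sum_{j<l}m(\Omega a_j\cap\Omega a_l)\geq1$. Hence $a_la_j^{-1}\in A^\sharp$ for some $j<l$. Taking a maximal subset of $A$ with no such pair, we see that at most $2k$ translates of $A^\sharp$ cover $A$. The same holds for $B^\sharp$ and $B$. Therefore
\begin{equation}\label{sharp}
m(A^\sharp B^\sharp)\geq1/(4k^3).
\end{equation}

The first lemma shows that the commutators of elements of these two sets have large centralisers.

\begin{lemma}\label{centraliser}
There is $n\in\N$, depending only on $k$, such that the following holds. For all $a\in A^\sharp$ and $b\in B^\sharp$, there are a subgroup $L$ of $G$ and a normal subgroup $N$ of $L$ such that
\begin{enumerate}
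\item[$(1)$] $[G:L]\leq n$,
\item[$(2)$] $L/N$ is generated by elements having at most $n$ conjugates in $L/N$,
\item[$(3)$] $[N:N\cap Z_G([a,b])]\leq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Step 1:} Put
$$U=\{u\in A\mid bu^{-1}\in\Omega\},\qquad V=\{v\in B\mid va^{-1}\in\Omega\},$$
and let $L=\langle U,V\rangle$ and $C=L\cap Z_G([a,b])$. By Lemma~\ref{ito}, $[u,v]\in C$ for all $u\in U$ and $v\in V$. Both $U$ and $V$ contain $e$ and are unions of cosets of $A\cap B$. We have $AV=\Omega\cap\Omega a$ and $U^{-1}B=\Omega\cap b^{-1}\Omega$. So these two sets, and their inverses $V^{-1}A$ and $BU$, have mean at least $\eps$.

Take a maximal family of pairwise disjoint sets $a_jU^{-1}B$ with $a_j\in A$. It has at most $1/\eps$ members. Each $a'U^{-1}B$ with $a'\in A$ meets one of them, and then $a'\in a_jU^{-1}(A\cap B)U=a_jU^{-1}U$. Hence $AV=\bigcup_ja_jU^{-1}UV$. The same argument applies with the roles of $A$ and $B$ exchanged, and we get
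\begin{equation}\label{triple}
m(U^{-1}UV)\geq\eps^2,\qquad m(V^{-1}VU)\geq\eps^2.
\end{equation}
In particular, $[G:L]\leq\eps^{-2}$.

Let $S=U\cup V\cup U^{-1}\cup V^{-1}$. If $h_j\in L$ has word length $7j$ with respect to $S$, then the sets $h_jS^3$ are pairwise disjoint. Since $m(S^3)\geq\eps^2$, every element of $L$ has length at most $7\eps^{-2}$. \\

\noindent{\bf Step 2:} For $s\in S$, let $W_s=\{h\in L\mid s^h\in sC\}$. If $s\in U$, then $W_s\supset U^{-1}UV$, because $[s,h]$ depends only on $Ah$. Similarly, if $s\in V$, then $W_s\supset V^{-1}VU$. Also $W_ss\subset W_{s^{-1}}$. So (\ref{triple}) gives $m(W_s)\geq\eps^2$ for all $s\in S$.

For $c\in C$ and $h\in W_sc$, we have $s^h\in c^{-1}sC$. Thus distinct cosets $c^{-1}sC$ give disjoint translates $W_sc$, and $CsC$ consists of at most $\eps^{-2}$ left cosets of $C$. The number of left cosets of $C$ in $CgC$ is $[C:C\cap gCg^{-1}]$, and it is submultiplicative in $g$. By Step 1, it is bounded on $L$ in terms of $k$. Theorem~\ref{BL} now gives a normal subgroup $N$ of $L$ such that $[C:C\cap N]$ and $[N:C\cap N]$ are at most $n_1$, where $n_1$ depends only on $k$. This proves $(3)$.

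Let $s\in S$. As $h$ runs over $W_s$, the coset $s^hN$ takes at most $n_1$ values. So $W_s$ is covered by $n_1$ cosets of the preimage in $L$ of the centraliser of $sN$. This preimage has mean at least $\eps^2/n_1$, and hence index at most $n_1\eps^{-2}$. This proves $(2)$.
\end{proof}

The next lemma limits the non-abelian simple quotients of the normal subgroups of $G$.

\begin{lemma}\label{simple}
Let $N$ be a normal subgroup of $G$ and let $\Sigma$ be a finite non-abelian simple group. Let $\mathcal J$ be the set of normal subgroups $J$ of $N$ with $N/J\cong\Sigma$. Then $|\mathcal J|$ is bounded in terms of $k$ and $|\Sigma|$.
\end{lemma}

\begin{proof}
Recall that for distinct $J_1,\dots,J_r\in\mathcal J$, the map $N\to\prod_iN/J_i$ is surjective. For $g\in G$, let
$$\supp(g)=\{J\in\mathcal J\mid[g,N]\not\subset J\}.$$
Then $\supp(gh^{-1})\subset\supp(g)\cup\supp(h)$. If $g\in N$, then $\supp(g)=\{J\mid g\notin J\}$. \\

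\noindent{\bf Step 1:} We bound $|\supp(a)|$ for $a\in A^\sharp$. Suppose that $J_1,\dots,J_r\in\supp(a)$ are such that the sets $\{J_i,aJ_ia^{-1}\}$ are pairwise disjoint. Let $R$ be a transversal in $N$ to $\bigcap_i(J_i\cap aJ_ia^{-1})$. By (\ref{average}), there is $g\in G$ such that
$$R_1=\{y\in R\mid yg\in\Omega\cap\Omega a\}$$
has at least $\eps|R|$ elements. By Lemma~\ref{ito}, the elements $[a,yg]$ with $y\in R_1$ generate an abelian group $K$. For $y,y'\in R_1$,
$$[a,y]^{-1}[a,y']=g\,[a,yg]^{-1}[a,y'g]\,g^{-1}\in gKg^{-1}\cap N.$$
So the elements $[a,y]$, $y\in R_1$, lie in one left coset of an abelian subgroup of $N$.

Now choose $y\in R$ uniformly at random. The image of $[a,y]=(y^a)^{-1}y$ in $N/J_i$ depends only on $y$ modulo $J_i\cap aJ_ia^{-1}$. Hence these $r$ images are independent, and each possible value of one of them has probability at least $|\Sigma|^{-2}$. The possible values in $N/J_i$ include the identity. They generate the image of $[a,N]$, which is normal and nontrivial, and hence is all of $N/J_i$. So they do not all lie in one coset of an abelian subgroup. It follows that $\eps\leq(1-|\Sigma|^{-2})^r$, which bounds $r$. A greedy choice of the $J_i$ shows that $|\supp(a)|$ is at most three times this bound. \\

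\noindent{\bf Step 2:} The same argument, applied to $BA=\Omega^{-1}$, bounds $|\supp(b)|$ for $b\in B^\sharp$. So there is $s$, depending only on $k$ and $|\Sigma|$, such that $|\supp(g)|\leq s$ for all $g\in A^\sharp B^\sharp$.

Let $J_1,\dots,J_r\in\mathcal J$ be distinct and let $R$ be a transversal in $N$ to their intersection. By (\ref{sharp}) and (\ref{average}), there are $g\in G$ and $R_1\subset R$ with $|R_1|\geq|\Sigma|^r/(4k^3)$ and $R_1g\subset A^\sharp B^\sharp$. For $y,y'\in R_1$, we have $|\supp(y'y^{-1})|\leq2s$. So the images of $y$ and $y'$ in $\prod_iN/J_i$ differ in at most $2s$ coordinates. Therefore
$$\frac{|\Sigma|^r}{4k^3}\leq\sum_{j\leq2s}\binom rj|\Sigma|^j,$$
which bounds $r$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
For every $k\in\N$ there is $c(k)\in\N$ with the following property. If a group $G$ is the union of $k$ sets $g_iA_iB_i$, where $g_i\in G$ and $A_i,B_i$ are abelian subgroups, then $G$ has a solvable normal subgroup whose index and derived length are at most $c(k)$.
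\end{theorem}

\begin{proof}
Let $n\geq4k^3$ be as in Lemma~\ref{centraliser}, and put $j=n!$. For a group $H$, let $H^*$ be the intersection of all normal subgroups $J$ of $H$ such that $H/J$ is a non-abelian simple group of order at most $j$; if there are none, let $H^*=H$. Define characteristic subgroups of $G$ by
$$G_0=G,\qquad G_{i+1}=G_i^*\cap[G_i,G_i].$$
If $G_i$ maps onto a nontrivial group of order at most $j$, then the image of $G_{i+1}$ is a proper subgroup. Applying this repeatedly to the action on cosets, we see that {\it $G_{i+j}$ is contained in every subgroup of $G_i$ of index at most $n$}.

Let $a\in A^\sharp$ and $b\in B^\sharp$, and let $L$ and $N$ be as in Lemma~\ref{centraliser}. By $(1)$, $G_j\subset L$. By $(2)$, the image of $G_{2j}$ in $L/N$ is central, and so $G_{2j+1}\subset N$. By $(3)$, $G_{3j+1}$ centralises $[a,b]$. As $G_{3j+1}$ is normal, it centralises the normal closure $Q$ of all these commutators.

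By (\ref{sharp}), the subgroup $\langle A^\sharp,B^\sharp\rangle$ has index at most $n$, so it contains $G_j$. It is abelian modulo $Q$, and hence $G_{j+1}\subset Q$. Thus $G_{3j+1}$ is abelian and $G_{3j+2}=\{e\}$.

Consider the normal series
$$G=G_0\supset G_0^*\supset G_1\supset G_1^*\supset\dots\supset G_{3j+2}=\{e\}.$$
The factors $G_i^*/G_{i+1}$ are abelian. By Lemma~\ref{simple}, the factors $G_i/G_i^*$ are finite, with orders bounded in terms of $k$. The elements of $G$ which act trivially on all the $G_i/G_i^*$ form a normal subgroup whose index is bounded in terms of $k$. This subgroup meets the series in a series with abelian factors, so it is solvable of derived length at most $6j+4$.
\end{proof}

\begin{corollary}\label{double}
Let $A$ and $B$ be virtually abelian subgroups of a group $G$ such that there are only finitely many double cosets $AgB$. Then the following hold:
\begin{enumerate}
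\item[$(1)$] $G$ is virtually solvable.
\item[$(2)$] If $A$ and $B$ are finitely generated, then $G$ is virtually polycyclic.
\item[$(3)$] If $A=B$ is finitely generated, then $A$ has finite index in $G$.
\end{enumerate}
In particular, a finitely generated virtually abelian group of automorphisms of an infinite group has infinitely many orbits.
\end{corollary}

\begin{proof}
Let $A_0\subset A$ and $B_0\subset B$ be abelian subgroups of finite index. Then $G$ is a finite union of sets $aA_0gB_0b=agb\,A_0^{gb}B_0^b$, so $(1)$ follows from Theorem~\ref{main}. Theorem A of \cite{Ho} states that $(2)$ holds when $G$ is virtually solvable, so $(2)$ follows from $(1)$.

In case $(3)$, every subgroup containing $A$ is a union of double cosets, so there are only finitely many such subgroups. By Mal'cev's theorem, every subgroup of a virtually polycyclic group is an intersection of subgroups of finite index (cf.\ \cite{Se}, Ch.\ 1). Hence $A$ has finite index.

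Finally, if $A\subset\Aut(H)$ has finitely many orbits on $H$, then $A$ has finitely many double cosets in $H\rtimes A$, and $(3)$ shows that $H$ is finite.
\end{proof}

The hypotheses of these results cannot be relaxed in the obvious ways.

\begin{example}
By the Iwasawa decomposition, ${\rm SL}(2,\R)$ is a product of three abelian subgroups, and also a product of an abelian and a metabelian subgroup. It is not virtually solvable. For an infinite field $\mathbb K$, the abelian subgroup $\mathbb K^*$ of $\mathbb K\rtimes\mathbb K^*$ has two double cosets and infinite index. So finite generation is needed in Corollary~\ref{double}\,$(3)$. In this example $\mathbb K^*$ has two orbits on the additive group $\mathbb K$, and hence it acts expansively on $\Sub_{\mathbb K}$.
\end{example}

\section{Expansive actions of automorphisms of discrete groups $G$ on Sub$_G$}

In this section we return to a single automorphism $T$ of a discrete group $G$. Let $P$ denote the set of elements of prime power order in $G$, and let $O(x)$ denote the $T$-orbit of $x\in G$. We begin with an elementary criterion.

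\begin{lemma}\label{criterion}
The following are equivalent:
\begin{enumerate}
\item[$(1)$] $T$ acts expansively on $\Sub_G$.
\item[$(2)$] $T$ acts expansively on $\Sub^c_G$.
\item[$(3)$] $G$ has finite exponent and $T$ has finitely many orbits on $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $(1)\implies(2)$. Every subgroup of a periodic group is generated by its elements of prime power order, so $(3)\implies(1)$.

Suppose $(2)$ holds. There is a finite set $E$ such that cyclic subgroups are determined by their intersections with $Y=\bigcup_nT^n(E)$. A cyclic subgroup $H$ and its subgroup $\langle H\cap Y\rangle$ have the same intersection with $Y$. Hence $H=\langle H\cap Y\rangle$.

Suppose $g\in G$ has infinite order. The integers $n$ with $T^n(\langle g\rangle)\cap\langle g\rangle\neq\{e\}$ form a subgroup $D$ of $\Z$. For $n\in D$, write $T^n(g^l)=g^j$ with $j,l\neq0$ and put $\rho(n)=j/l$. This defines a homomorphism $\rho:D\to\Q^*$. The set $J=\{j\neq0\mid g^j\in Y\}$ lies in at most $|E|$ cosets of the cyclic group $\rho(D)$. So only finitely many primes divide a member of $J$. But $Y$ contains a nontrivial element of $\langle g^q\rangle$ for every prime $q$, a contradiction. Thus $G$ is periodic.

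If $g\in P\setminus\{e\}$, then the subgroups of $\langle g\rangle$ form a chain, so $Y$ contains a generator of $\langle g\rangle$. Hence $O(g)$ meets the finite set $\bigcup_{x\in E}\langle x\rangle$. So $T$ has finitely many orbits on $P$, and consequently $G$ has finite exponent.
\end{proof}

For $x\in G$, let $\Lam_x$ be the subgroup generated by
$$\{v\in O(x)\mid xv\in O(x)\}.$$
Note that $\Lam_{T(x)}=T(\Lam_x)$.

\begin{lemma}\label{interchange}
The group $\Lam_x$ is abelian. In particular, $\Lam_x\subset P$ if $x\in P$.
\end{lemma}

\begin{proof}
Write $x_i=T^i(x)$, and suppose that $x_0x_i=x_r$ and $x_0x_j=x_s$. Then
$$x_{r+s}=T^s(x_0x_i)=x_s\,T^i(x_s)=x_0\,x_j\,x_i\,x_{i+j}.$$
Exchanging the two relations gives $x_{r+s}=x_0\,x_i\,x_j\,x_{i+j}$. Hence $x_ix_j=x_jx_i$. If $x$ is a $p$-element, then $\Lam_x$ is an abelian group generated by $p$-elements, so it is a $p$-group.
\end{proof}

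\begin{proposition}\label{bounded}
Suppose $T$ acts expansively on $\Sub^c_G$. Then the subgroups of $G$ contained in $P$ are finite and of bounded order. The same holds for the locally finite subgroups of $G$.
\end{proposition}

\begin{proof}
By Lemma~\ref{criterion}, $G$ has finite exponent and $P$ is a finite union of $T$-orbits. In Steps 1--3 we show that $\Lam_x$ is finite for every $x\in P$. For subgroups $H$ and $K$, write $H\lesssim K$ if $[H:H\cap K]<\infty$, and $H\preceq K$ if $H\lesssim T^n(K)$ for some $n\in\Z$. Both relations are transitive.

Suppose some $\Lam_x$ with $x\in P$ is infinite. Up to the action of $T$, there are only finitely many of these groups. So we can choose an infinite one, say $\Lam$, which is maximal among them for $\preceq$. \\

\noindent{\bf Step 1:} We show that $\Lam\lesssim T^d(\Lam)$ for some $d\neq0$. By Lemma~\ref{interchange}, $\Lam$ is abelian and is partitioned into finitely many cells $Y=\Lam\cap O(y)$ with $y\in P$. Let $m$ be an invariant mean on $\Lam$, and let
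$$R=\{u\in\Lam\mid m(Y\cap u^{-1}Y)>0\mbox{ for every cell $Y$ with }m(Y)>0\}.$$
The set $R$ is symmetric and contains $e$. Suppose that no quotient of two distinct elements of a set $F\subset\Lam$ lies in $R$. Colour each pair $\{u,u'\}\subset F$ by a cell $Y$ with $m(Y)>0$ and $m(uY\cap u'Y)=0$. A monochromatic set of colour $Y$ has at most $1/m(Y)$ elements, so $F$ is finite by Ramsey's theorem. Taking $F$ maximal gives $\Lam=FR$. Hence $m(R)>0$, and $m(R\cap Y)>0$ for some cell $Y=\Lam\cap O(y)$. In particular, $R\cap Y$ is infinite.

For $u\in R\cap Y$, the set $Y\cap u^{-1}Y$ has positive mean and lies in $\Lam\cap\Lam_u$. So $\Lam\lesssim\Lam_u$. Therefore $\Lam\lesssim T^n(\Lam_y)$ for infinitely many $n$. By the maximality of $\Lam$, we have $\Lam_y\lesssim T^l(\Lam)$ for some $l$. Now take $d=n+l$ for one of these $n$ with $n\neq-l$. \\

\noindent{\bf Step 2:} For each $j\in\N$, the group $\bigcap_{i=0}^jT^{id}(\Lam)$ has finite index in $\Lam$, so it is infinite. Only finitely many elements of $P$ have finite $T$-orbits. Hence this group contains an element $w_j$ with infinite orbit. The elements $T^{-id}(w_j)$, $0\leq i\leq j$, lie in $\Lam$, so they commute. Infinitely many of the $w_j$ lie in a single orbit $O(w)$. It follows that the elements $T^{id}(w)$, $i\in\Z$, all commute with each other. \\

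\noindent{\bf Step 3:} These elements generate an infinite abelian $p$-group $W$ of finite exponent, for some prime $p$. We write $W$ additively. It is a cyclic module over $\Z[t,t^{-1}]$, where $t$ acts as $T^d$. As $W\subset P$, the automorphism $T^d$ has finitely many orbits on $W$, and so $W$ has finitely many submodules. Hence $W/pW$ is a proper quotient of $\mathbb F_p[t,t^{-1}]$, and is finite. Each $p^iW/p^{i+1}W$ is a quotient of $W/pW$, so $W$ is finite. This contradiction shows that all the $\Lam_x$, $x\in P$, are finite. \\

\noindent{\bf Step 4:} Let $s=\max_{x\in P}|\Lam_x|$, and let $H\subset P$ be a subgroup. Order the elements of $H$, and colour each pair $g<h$ by the orbit $O(g^{-1}h)$. If $g_1<\dots<g_{s+3}$ were monochromatic, then for $x=g_1^{-1}g_2$ the group $\Lam_x$ would contain the $s+1$ distinct elements $g_2^{-1}g_j$, $j\geq3$. This is impossible. By Ramsey's theorem, $|H|$ is bounded in terms of $s$ and the number of orbits on $P$.

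In particular, the $p$-subgroups of $G$ have bounded order. Only finitely many primes divide the exponent of $G$, so by Sylow's theorem the finite subgroups of $G$ have bounded order. The assertion on locally finite subgroups follows.
\end{proof}

Combining this with Theorem~\ref{main}, we get our result on expansivity.

\begin{theorem}\label{main-expa}
Let $G$ be an infinite discrete group which satisfies at least one of the following conditions:
\begin{enumerate}
\item[$(1)$] $G$ does not have finite exponent.
\item[$(2)$] $G$ has an infinite abelian subgroup, or finite subgroups of arbitrarily large order.
\item[$(3)$] $G$ has an infinite subgroup all of whose elements have prime power order.
\item[$(4)$] Some element of prime power order has finite centraliser in $G$.
\end{enumerate}
Then no automorphism of $G$ acts expansively on $\Sub^c_G$, or on $\Sub_G$.
\end{theorem}

\begin{proof}
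Suppose $T$ acts expansively on one of these spaces. By Lemma~\ref{criterion}, $G$ has finite exponent and $T$ acts expansively on $\Sub^c_G$. This excludes $(1)$. Periodic abelian groups are locally finite, so Proposition~\ref{bounded} excludes $(2)$ and $(3)$.

Suppose $x\in P$ has finite centraliser in $G$. Let $H=G\rtimes\langle t\rangle$, where $t$ has infinite order and $tgt^{-1}=T(g)$. The conjugacy class of $x$ in $H$ lies in $P$, so $\langle t\rangle$ has finitely many orbits on it. That is, there are finitely many double cosets $\langle t\rangle hZ_H(x)$ in $H$. The group $Z_H(x)$ is an extension of the finite group $Z_G(x)$ by a cyclic group, so it is virtually cyclic. By Corollary~\ref{double}\,$(1)$, $H$ is virtually solvable. Then $G$ is periodic and virtually solvable, and hence locally finite. By Proposition~\ref{bounded}, $G$ is finite, a contradiction.
\end{proof}

\begin{remark}\label{open}
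Every infinite linear group and every infinite locally finite group satisfies $(1)$ or $(2)$. The Tarski monsters \cite{Ol} and the free Burnside groups of rank at least two and large odd exponent \cite{Ad} have finite centralisers of nontrivial elements, so they satisfy $(4)$. By Lemma~\ref{criterion}, expansivity passes to invariant subgroups and to quotients by invariant normal subgroups. So Theorem~\ref{main-expa} also applies if some infinite quotient of two characteristic subgroups of $G$ satisfies one of $(1)$--$(4)$.

We have not proved that every discrete group with an automorphism acting expansively on $\Sub_G$ is finite. An infinite example would have finite exponent, its abelian subgroups and $p$-subgroups would have bounded finite order, and yet each of its elements of prime power order would have an infinite centraliser. We do not know whether such an example exists.
\end{remark}

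\end{document}
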